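\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\snorm}[1]{\lVert#1\rVert_\infty}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\AD}{A(\mathbb D)}
\newcommand{\Der}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\id}{\mathbf 1}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\darc}{\,\lvert dz\rvert}
\newcommand{\ddb}{\partial\overline{\partial}}

\title[Derivations from the disc algebra via subharmonicity]
{Derivations from the disc algebra to its dual, via one subharmonic function}
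\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derivation, disc algebra, Hardy space, subharmonic function}
\subjclass[2020]{Primary 46J15; Secondary 30H10, 31A05, 47B47}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Heath that the bounded
derivations from the disc algebra to its dual are parametrised by the Hardy
space $H^1_0$. The main estimate, originally deduced from Fefferman's duality
theorem and the Carleson embedding theorem, is obtained by applying the
sub-mean value inequality to one explicit function. No area integrals and no
factorisation theorem for $H^1$ are needed. We also record a closed formula
for a Pietsch measure of any such derivation.
\end{abstract}

\maketitle

\section{Introduction}
A derivation from the disc algebra to its dual is determined by its value at
the coordinate function. The difficulty in describing all the bounded ones is
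therefore to decide which values can occur. Building on work of
Morris~\cite{Mor}, Choi and Heath~\cite{CH} solved this problem: each bounded
derivation has a symbol in the conjugate of $H^1_0$, and every such symbol
arises. The second assertion is the deeper one. It amounts to an inequality
\begin{equation}\label{eq:goal}
\Bigl\lvert\int_\T u\overline{h}\darc\Bigr\rvert
 \leq K\snorm{f}\snorm{g}\norm{h}_1
\end{equation}
for polynomials satisfying $u'=f'g$ and $h(0)=0$.

In \cite{CH} this inequality, which is traced there to work of Aleksandrov and
Peller~\cite{AP}, is deduced from two descriptions of BMOA, one by duality and
one by Carleson measures. More elementary routes are known. One is indicated
in \cite[Remark~4.2]{CH}, and another is to adapt the proofs of Fefferman's
inequality based on Uchiyama's lemma (see \cite{Kne,Tre}). Both convert the
left side of \eqref{eq:goal} into a weighted area integral, split it by the
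Cauchy--Schwarz inequality, and return to the circle in each factor. To handle
$h$, they need a factorisation of $H^1$ functions or the Hardy--Stein identity.

The purpose of this note is to show that these steps can be dispensed with.
If $\snorm{f}\leq1$ and $\snorm{g}\leq1$, then a two-line calculation shows
that
\[ \Re(u\overline{h})+(3+\abs{f}^2)\abs{h} \]
has non-negative Laplacian away from the zeros of $h$, and the zeros cause no
trouble. This function is thus subharmonic, and it vanishes at the origin. Its
integral over the circle is therefore non-negative, which gives
\eqref{eq:goal} with $K=4$.

Proving an inequality by exhibiting a subharmonic function is an old method,
used for conjugate functions by Pichorides~\cite{Pic} and Ess\'en~\cite{Ess},
and for differential subordination by Burkholder~\cite{Bur}. Slavin and
Volberg~\cite{SV} apply the related Bellman function method to $H^1$--BMO
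duality. Our contribution is the choice of function, and the resulting
shortening of the proof. For the easier half of the theorem, which we also
prove in full, we give a condensed form of the argument of Morris and of Choi
and Heath. The last section concerns by-products and is not needed for the
theorem.

\subsection*{Notation and standard facts}
We follow the conventions of \cite{CH}. The disc algebra $\AD$ consists of the
functions continuous on $\overline{\D}$ and analytic on the open unit
disc~$\D$, with the supremum norm over the circle $\T$. Its identity is $\id$
and $Z$ is the coordinate function. Polynomials are analytic unless called
trigonometric. The norm $\norm{\cdot}_1$ is taken with respect to arc length
$\abs{dz}$ on~$\T$. The space $H^1_0$ consists of those $h\in L^1(\T)$ with
$\widehat{h}(n)=0$ for all $n\leq0$, and $\Conj H^1_0$ consists of their
complex conjugates. By Fej\'er's theorem the polynomials are dense in $\AD$,
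and those vanishing at $0$ are dense in $H^1_0$.

The space $\Der(\AD)$ of bounded derivations consists of the bounded linear
maps $D:\AD\to\AD^*$ such that
\begin{equation}\label{eq:leibniz}
D(f_1f_2)(g)=D(f_1)(f_2g)+D(f_2)(f_1g)\qquad(f_1,f_2,g\in\AD).
\end{equation}
Our proof of the characterisation uses two textbook facts.
\begin{itemize}
\item \emph{The F.~and M.~Riesz theorem} \cite[Theorems 6.19 and 17.13]{Rud}.
A bounded linear functional $\Phi$ on $C(\T)$ with $\Phi(z^n)=0$ for all
$n\leq0$ is given by integration against $\overline{h}\darc$ for some
$h\in H^1_0$, and $\norm{h}_1=\norm{\Phi}$.
\item \emph{The sub-mean value inequality} \cite[\S2.4]{Ran}. A continuous
real function $S$ is subharmonic if its value at each point is at most its
mean over every sufficiently small circle centred there. This condition holds
on any open set where $S$ is $C^2$ and $\ddb S\geq0$. If $S$ is continuous on
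$\overline{\D}$ and subharmonic on $\D$, then $2\pi S(0)\leq\int_\T S\darc$.
\end{itemize}
Here $\ddb$ is a quarter of the Laplacian, so that
$\ddb(p\overline{q})=p'\overline{q'}$ for analytic $p$ and~$q$.

\section{The characterisation}
The following is \cite[Theorem~2.1]{CH}, with explicit bounds.

\begin{thm}[Choi and Heath]\label{t:main}
To each $D\in\Der(\AD)$ there corresponds exactly one $h_D\in\Conj H^1_0$
satisfying
\begin{equation}\label{eq:symbol}
D(f)(\id)=\int_\T fh_D\darc\qquad(f\in\AD).
\end{equation}
The map $\sE:D\mapsto h_D$ is a linear bijection from $\Der(\AD)$ onto
$\Conj H^1_0$, and
\[ (2e)^{-1}\norm{h_D}_1\leq\norm{D}\leq4\norm{h_D}_1 . \]
\end{thm}

\subsection{The symbol of a derivation}
We begin with the easier half. The idea of testing $D$ on exponentials is due
to Morris; see the account in \cite[Proposition~2.4]{CH}.

\begin{prop}\label{p:symbol}
For each $D\in\Der(\AD)$, exactly one $h_D\in\Conj H^1_0$ satisfies
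\eqref{eq:symbol}. The map $\sE$ is linear and injective, and
$\norm{h_D}_1\leq2e\norm{D}$.
\end{prop}

\begin{proof}
From \eqref{eq:leibniz} we get $D(\id)=0$ and, by induction and linearity,
$D(f)(g)=D(Z)(f'g)$ for every polynomial $f$ and every $g\in\AD$. This extends
to entire $f$ by taking Taylor polynomials. Hence
\begin{equation}\label{eq:primitive}
D(f)(g)=D(u)(\id)\qquad\text{whenever $f,g,u$ are entire and $u'=f'g$.}
\end{equation}

For a trigonometric polynomial $p=\sum c_nz^n$, put
\[ p_+=\tfrac12c_0+\sum_{n\geq1}c_nz^n,\qquad \Phi(p)=D(p_+)(\id). \]
If $p$ is real and $\snorm{p}\leq1$, then $\abs{\Re p_+}=\abs{p}/2\leq1/2$ on
$\T$, so \eqref{eq:primitive} gives
\[ \abs{\Phi(p)}=\abs{D(e^{p_+})(e^{-p_+})}\leq e\norm{D}. \]
Splitting a general $p$ into real and imaginary parts, we see that $\Phi$
extends to a linear functional on $C(\T)$ of norm at most $2e\norm{D}$. Since
$D(\id)=0$, we have $\Phi(z^n)=0$ for $n\leq0$, and $\Phi(f)=D(f)(\id)$ for
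all polynomials $f$, hence for all $f\in\AD$. The F.~and M.~Riesz theorem now
provides $h_D$, with the stated bound.

Equation \eqref{eq:symbol} determines all the Fourier coefficients of an
element of $\Conj H^1_0$, so $h_D$ is unique and depends linearly on~$D$. If
$h_D=0$, then by \eqref{eq:primitive} we have $D(f)(g)=0$ for all polynomials
$f$ and $g$, so $D=0$.
\end{proof}

\subsection{Surjectivity}
The other half rests on the following lemma.

\begin{lem}\label{l:key}
Let $f$, $u$ and $h$ be analytic on $\D$, with $\abs{f}\leq1$ and
$\abs{u'}\leq\abs{f'}$. Then
\[ S=\Re(u\overline{h})+(3+\abs{f}^2)\abs{h} \]
is subharmonic on $\D$.
\end{lem}

\begin{proof}
Near a point where $h\neq0$ we may write $h=k^2$ with $k$ analytic, and then
$S=\Re(u\overline{k^2})+3\abs{k}^2+\abs{fk}^2$. Put $x=\abs{k'}$ and
$y=\abs{(fk)'}$. We have
\begin{gather*}
\abs{u'k}\leq\abs{f'k}=\abs{(fk)'-fk'}\leq x+y,\\
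\ddb S=2\Re(u'\overline{kk'})+3x^2+y^2\geq-2x(x+y)+3x^2+y^2=(x-y)^2\geq0 .
\end{gather*}

Near a point $w$ where $h(w)=0$ we have $\abs{u-u(w)}\leq3$, and so
$S\geq\Re(u(w)\overline{h})$. The right side is harmonic and vanishes at~$w$.
Hence the mean of $S$ over every small circle centred at $w$ is at least
$0=S(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $h\in H^1_0$ and polynomials $f$ and $g$, define
\[ D_h(f)(g)=\int_\T u\overline{h}\darc,
   \qquad\text{where $u'=f'g$ and $u(0)=0$.} \]
Suppose first that $h$ is a polynomial and that $\snorm{f},\snorm{g}\leq1$.
Then Lemma~\ref{l:key} applies, and $S$ is continuous on $\overline{\D}$.
Since $h(0)=0$,
\[ 0=2\pi S(0)\leq\int_\T S\darc\leq\Re D_h(f)(g)+4\norm{h}_1 . \]
Multiplying $g$ by a suitable constant of modulus one gives
$\abs{D_h(f)(g)}\leq4\norm{h}_1$. By homogeneity in $f$ and $g$, and then
$L^1$-approximation of $h$, we obtain
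\[ \abs{D_h(f)(g)}\leq4\snorm{f}\snorm{g}\norm{h}_1 \]
for all polynomials $f,g$ and all $h\in H^1_0$.

Thus $D_h$ extends to a linear map $\AD\to\AD^*$ of norm at most
$4\norm{h}_1$. It satisfies \eqref{eq:leibniz} on polynomials by the product
rule, and hence everywhere by continuity. Finally, for polynomials $f$, and so
for all $f\in\AD$,
\[ D_h(f)(\id)=\int_\T(f-f(0))\overline{h}\darc=\int_\T f\overline{h}\darc . \]
Therefore $\sE(D_h)=\overline{h}$. Together with Proposition~\ref{p:symbol},
this proves the theorem.
\end{proof}

\begin{rem}
The closest earlier argument is that of \cite[\S4]{CH}, from which we have
taken the use of the identity $f'k=(fk)'-fk'$. There it is applied inside
integrals over the whole disc, so $h$ must first be decomposed into a linear
term and squares of $H^2$ functions. Because subharmonicity is a local
property, we need only local square roots. The idea of gaining a positive
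Laplacian by multiplying $\abs{h}$ by a bounded weight also underlies
Uchiyama's lemma \cite[Lemma~4.1]{Kne}. We make no claim that the constants in
Theorem~\ref{t:main} are best possible.
\end{rem}

\begin{rem}
The global decomposition just mentioned takes some work. In the arXiv version
of \cite{CH} it is derived from the assertion that $F\pm\norm{F}_1$ has no
zeros in $\D$ for $F\in H^1$. This fails for $F(z)=(1-a^2)(1-az)^{-2}$ with
$a<1$ close to $1$, since then $F(0)<\norm{F}_1=2\pi<F(a)$. The step can be
repaired by the Riesz factorisation theorem, and the main proof in \cite{CH}
does not depend on it.
\end{rem}

\section{Compactness and $2$-summing norms}
Compactness follows from Theorem~\ref{t:main} just as in \cite[\S3]{CH}. If
$h$ is a polynomial of degree $n$, then $D_h$ vanishes on $Z^{n+1}\AD$ and so
has finite rank; and such derivations are norm dense in $\Der(\AD)$.

Choi and Heath also construct a Pietsch measure for each derivation, as a sum
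of five measures arising from their decomposition of~$h$. Running their
estimate with local square roots gives a formula in terms of $h$ itself. Here
we do use area integrals. Regard elements of $H^1_0$ as analytic functions
on~$\D$, and put $d\lambda=\log(1/\abs{z})\,dA$, where $dA$ is area measure.
The Hardy--Stein identity (see \cite[Lemma~3.1]{Kne}) states that
\begin{equation}\label{eq:HS}
\norm{F}_1=\int_\D\frac{\abs{F'}^2}{\abs{F}}\,d\lambda
\qquad(0\neq F\in H^1_0).
\end{equation}

\begin{prop}
Let $0\neq h\in H^1_0$. Let $\nu$ be the measure on $\overline{\D}$ which
equals $\abs{h}\darc$ on $\T$ and $\abs{h'}^2\abs{h}^{-1}\,d\lambda$ on $\D$,
and put $\mu=8\norm{h}_1\nu$. Then $\mu$ has total mass $16\norm{h}_1^2$, and
\[ \norm{D_h(f)}\leq\norm{f}_{L^2(\mu)}\qquad(f\in\AD). \]
\end{prop}

\begin{proof}
The total mass is given by \eqref{eq:HS}. That identity and the inequality
$2\abs{h'}\leq\abs{h}+\abs{h'}^2/\abs{h}$ also show that $h'\in L^1(\lambda)$.
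Let $f\neq0$ and $g$ be polynomials with $\snorm{g}\leq1$. Since
$\int_0^1r^{2n-1}\log(1/r)\,dr=(2n)^{-2}$, integration in polar coordinates
gives
\[ D_h(f)(g)=4\int_\D f'g\,\overline{h'}\,d\lambda . \]
Away from the zeros of $fh$, define $x$ and $y$ as in the proof of
Lemma~\ref{l:key}. Then
\[ 4x^2=\frac{\abs{h'}^2}{\abs{h}},\qquad
   4y^2=\frac{\abs{(f^2h)'}^2}{\abs{f^2h}},\qquad
   \abs{f'h'}\leq2x(y+\abs{f}x). \]
By the Cauchy--Schwarz inequality, and \eqref{eq:HS} for $h$ and for $f^2h$,
\[ \abs{D_h(f)(g)}^2
 \leq8\int_\D4x^2\,d\lambda\int_\D\bigl(4y^2+4\abs{f}^2x^2\bigr)\,d\lambda
 =8\norm{h}_1\int_{\overline{\D}}\abs{f}^2\,d\nu . \]
The result follows by density of the polynomials.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
A.~B. Aleksandrov and V.~V. Peller, \emph{Hankel operators and similarity to a
contraction}, Internat. Math. Res. Notices (1996), no.~6, 263--275.

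\bibitem{Bur}
D.~L. Burkholder, \emph{Differential subordination of harmonic functions and
martingales}, Harmonic analysis and partial differential equations
(El Escorial, 1987), Lecture Notes in Math., vol.~1384, Springer, 1989,
pp.~1--23.

\bibitem{CH}
Y.~Choi and M.~J. Heath, \emph{Characterizing derivations from the disk
algebra to its dual}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1073--1080.
Numbering refers to arXiv:0909.1867.

\bibitem{Ess}
M.~Ess\'en, \emph{A superharmonic proof of the M.~Riesz conjugate function
theorem}, Ark. Mat. \textbf{22} (1984), 241--249.

\bibitem{Kne}
G.~Knese, \emph{Uchiyama's lemma and the John--Nirenberg inequality},
Bull. Lond. Math. Soc. \textbf{45} (2013), 683--692. Numbering refers to
arXiv:1201.5354.

\bibitem{Mor}
S.~E. Morris, \emph{Bounded derivations from uniform algebras}, Ph.D. thesis,
University of Cambridge, 1993.

\bibitem{Pic}
S.~K. Pichorides, \emph{On the best values of the constants in the theorems of
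M.~Riesz, Zygmund and Kolmogorov}, Studia Math. \textbf{44} (1972), 165--179.

\bibitem{Ran}
T.~Ransford, \emph{Potential theory in the complex plane}, London Math. Soc.
Student Texts, vol.~28, Cambridge University Press, 1995.

\bibitem{Rud}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{SV}
L.~Slavin and A.~Volberg, \emph{Bellman function and the $H^1$--BMO duality},
arXiv:0809.0322.

\bibitem{Tre}
S.~Treil, \emph{A remark on the reproducing kernel thesis for Hankel
operators}, arXiv:1201.0063.

\end{thebibliography}

\end{document}
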